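\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sth}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HoTT}{\mathrm{HoTT}}
\newcommand{\tr}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\psh}{PSh}
\DeclareMathOperator{\Map}{Map}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cover}{Covering theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Topological Completeness for Homotopy Type Theory}
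\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Homotopy type theory is complete for sheaves of spaces on the
Hilbert cube. Every consistent countable theory has a model there, with
standard dependent sums, dependent products, identity types and empty
type, in which only theorems hold and every map is definable. On a dense
$G_\delta$ subset, finite sums become standard as well. The existential
quantifier can be made standard on truncated types, but not on all types
in any Grothendieck $\infty$-topos without losing completeness. In fact
the predicative logic of $\infty$-topoi, unlike that of ordinary topoi,
has no recursive axiomatization, even in the absence of universes and
natural numbers.
\end{abstract}

\section*{Introduction}

Homotopy type theory is a form of dependent type theory in which types
are regarded as spaces, and proofs of equality as paths \cite{UF}. Like
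higher-order logic, it permits quantification over functions and
predicates. The role of the type of formulas is taken over by a sequence
of univalent universes. The systems in question are specified in \S1.

The intended semantics is in Grothendieck $\infty$-topoi \cite{Shulman}.
If every type former receives its intended meaning there, then so do the
natural numbers, and G\"odel's theorem rules out completeness. If one
admits abstract categorical models, completeness is immediate, since the
syntax is itself such a model \cite{Kapulkin}; see \cite{Maruyama} for
recent work on such models. For higher-order logic, Awodey and Butz
\cite{AB} found a semantics between these two. Types are sheaves on a
topological space and function types are the true exponentials, but the
type of formulas is smaller than the subobject classifier. They proved
that each theory has a model of this kind in which only theorems hold
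and every map is definable. Related results are known for the simply
typed $\lambda$-calculus \cite{Awodey} and for extensional dependent
type theory \cite{AR}. In all of this work the types are sheaves of
sets, and the base space is built from the theory.

We determine here how much of this survives when the types are homotopy
types. For a space $X$, write $\sh(X)$ for the $\infty$-topos of sheaves
of $\infty$-groupoids on $X$. A \emph{topological model} over $X$
interprets types as objects of $\sh(X)$, in such a way that dependent
sums, dependent products, identity types and the empty type have their
standard meaning. In particular, a function type is the sheaf of
\emph{all} maps between two sheaves. A closed type \emph{holds} in the
model if its interpretation has a global section. Our first result,
proved in \S3, is that one familiar space serves for every theory, namely
the Hilbert cube $Q=[0,1]^{\N}$.

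\begin{thmA}
Every consistent countable theory $\T$ has a model $M$ over the Hilbert
cube for which
\[
  \T\vdash A\qquad\text{if and only if}\qquad M\models A
\]
for all closed types $A$. In addition, each map of sheaves
$M(A)\to M(B)$ is homotopic to the interpretation of a term, and this
term is unique up to provable equality.
\end{thmA}

The theory may have univalent universes, higher inductive types,
classical or anti-classical axioms, and so on. We call a model with the
two properties in the theorem \emph{complete}.

The room needed to escape G\"odel's theorem is found in the universes.
A univalent universe is interpreted by a subobject of the object
classifier, just as the type of formulas in \cite{AB} is interpreted by
a subobject of $\Omega$. Inductive types then have their universal
properties with respect to the sheaves of the model, and possibly not
with respect to all sheaves. It is natural to ask which of them can also
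be made standard. The natural numbers cannot. The remaining logical
operations are finite sums, disjunction, and the propositional
truncation $\tr{A}$, which gives the existential quantifier. Call a type
\emph{truncated} if it is provably an $n$-type for some numeral $n$.

\begin{thmB}
The model of theorem A can be chosen so that there are dense $G_\delta$
subsets $Y\subseteq X\subseteq Q$ with the following properties. The
restriction to $X$ is a complete model with standard sums and
disjunctions. The restriction to $Y$ has standard truncation as well,
and is a complete model of the truncated types.
\end{thmB}

If $\T$ includes excluded middle, the type of propositions is thus
interpreted over $X$ by $1+1$, exactly as in \cite{AB}. The statement
about $Y$ covers the sets, the groupoids, and each universe of
$n$-types.

One would expect the restriction to truncated types to be removable. It
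is not, and the obstruction has nothing to do with topological spaces or
with universes. Let \emph{homotopy $\lambda$-logic} be the type theory
with only dependent sums and products, identity types, finite sums and
truncation. It is the counterpart of the $\lambda$-logic which
\cite{AB} shows to be complete when every operation is standard.

\begin{thmC}
The set of judgments of homotopy $\lambda$-logic that are valid in all
Grothendieck $\infty$-topoi is not recursively enumerable, or even
arithmetical. Furthermore, no consistent recursively axiomatized
extension of homotopy type theory is complete for its models with
standard truncation in Grothendieck $\infty$-topoi.
\end{thmC}

This is proved in \S4. The reason is that an $\infty$-topos computes
$\tr{A}$ as an infinite join of copies of $A$, and the cohomology of
real projective spaces turns this fact into a test for finiteness. We
also show in \S4 that the cube in theorem A cannot be replaced by a
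finite-dimensional metrizable space, and that the space $X$ of theorem B
cannot in general be locally connected. The first fact contrasts with
Tarski's completeness theorem for intuitionistic propositional logic
\cite{Tarski}, for which the real line suffices.

Theorems A and B follow the plan of \cite{AB}: embed the syntax in a
sheaf topos, and cover that topos by a space. The covering theorem used
there is due to Butz and Moerdijk \cite{BM}, after a localic version by
Joyal and Moerdijk \cite{JM}. It is proved by enumerating the points of
the topos. That method is not available to us, since an $\infty$-topos
of sheaves on a countable site need not have enough points, and even on
$Q$ equivalences cannot be tested on stalks \cite[\S6.5.4]{HTT}. We
therefore prove, in the appendix, a covering theorem for countable
$\infty$-sites that makes no use of their points.

\section{Theories in homotopy type theory}

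We use the syntax of \cite[Appendix A]{UF}. \emph{Homotopy
$\lambda$-logic} has the following type formers, with their usual rules:
\begin{itemize}
\item the unit type $\one$, dependent sums $\sum_{x:A}B(x)$, and
intensional identity types $a=b$;
\item dependent products $\prod_{x:A}B(x)$, with the $\eta$-rule and
function extensionality;
\item the empty type $\zero$ and binary sums $A+B$, with axioms saying
that the two inclusions are embeddings and are disjoint;
\item the propositional truncation $\tr{A}$.
\end{itemize}
As usual, $\neg A$ is $A\to\zero$, the disjunction $P\vee P'$ is
$\tr{P+P'}$, and $\exists$ is the truncation of $\sum$.

A \emph{theory} $\T$ is an extension of this calculus by countably many
further symbols and rules. Formally, it is a countable contextual
category with the structure just listed. Axioms are treated as
constants. A \emph{$\lambda$-theory} is one that adds only basic type
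families and constants. We write $\HoTT$ for the theory that adds the
natural numbers $\N$, pushouts, and a sequence of univalent universes
closed under the type formers.

For a closed type $A$, the notation $\T\vdash A$ means that $A$ has a
closed term. The theory is \emph{consistent} if $\T\nvdash\zero$.

\section{Semantics in $\infty$-topoi}

Our reference for $\infty$-categories is \cite{HTT}, and
``$\infty$-topos'' always means Grothendieck $\infty$-topos. Presheaves
and sheaves take values in $\infty$-groupoids, and sheaves are not
required to be hypercomplete. The Yoneda embedding is written $y$. An
$\infty$-category is \emph{countable} if it is given by a quasi-category
with countably many simplices.

\subsection{The classifying $\infty$-category}

Let $\C_\T$ be the $\infty$-category obtained from the category of
contexts of $\T$ by inverting the homotopy equivalences. We may take it
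to be countable, since it is formed from a countable simplicial set by
adjoining inverses and filling horns. We use the following known facts
\cite{AKL,Kapulkin}; see also \cite[\S7.6]{Cisinski}.

\begin{proposition}\label{syntax}
\begin{enumerate}
\item[(i)] $\C_\T$ has finite limits and is locally cartesian closed.
Every morphism is equivalent to a projection $\Gamma.A\to\Gamma$.
Substitution is given by pullback, $\sum$ and $\prod$ by its left and
right adjoints, and identity types by diagonals.
\item[(ii)] For closed types $A$ and $B$, the set $\pi_0\Map(A,B)$
consists of the closed terms of type $A\to B$, modulo provable equality.
\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{model} of $\T$ in an $\infty$-topos $\E$ is a functor
$M\colon\C_\T\to\E$ that preserves finite limits and dependent products
and takes $\zero$ to the initial object. We write $M\models A$ if $M(A)$
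has a global section. The model is \emph{complete} if $M$ is fully
faithful.

We say that $M$ has \emph{standard sums} if, in every context, it takes
sums to coproducts and disjunctions to unions. It has \emph{standard
truncation} if it takes each $\Gamma.A\to\Gamma.\tr{A}\to\Gamma$ to an
image factorization.
\end{definition}

Soundness is immediate. By proposition \ref{syntax}(ii), a complete
model has both properties stated in theorem A.

Any interpretation of the symbols of a $\lambda$-theory in an
$\infty$-topos extends to a model with standard sums and truncation.
This is the usual semantics \cite{LS,Shulman}, and it is the one meant
in the first sentence of theorem C.

\begin{remark}
Univalence is expressed by finite limits and dependent products. A model
therefore takes a univalent universe to a univalent family in $\E$, that
is, to a subobject of an object classifier \cite{GK}.
\end{remark}

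\subsection{Covering families}

Let $\C$ be a locally cartesian closed $\infty$-category with a terminal
object. A finite family $(A_i\to\Gamma)_i$, possibly empty, is
\emph{covering} if there is no proper subobject of $\Gamma$ through
which all its members factor. A functor to an $\infty$-topos
\emph{preserves} the covering family if it takes it to a jointly
effective epimorphic one.

\begin{lemma}\label{standard}
Let $F\colon\C_\T\to\E$ preserve finite limits. If $F$ preserves empty
covering families, then $F(\zero)$ is initial. If it preserves covering
families of monomorphisms, then it also has standard sums. If it
preserves all covering families, then it also has standard truncation.
\end{lemma}

\begin{proof}
By proposition \ref{syntax}, subobjects in $\C_\T$ are families of
propositions. The elimination rules thus show that the following are
covering: the empty family on $\zero$, the two inclusions into a sum,
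the two inclusions into a disjunction, and
$\Gamma.A\to\Gamma.\tr{A}$. The functor $F$ preserves monomorphisms and
their intersections. In an $\infty$-topos, two subobjects that cover an
object have it as their union, and as their coproduct if they are
disjoint. An effective epimorphism followed by a monomorphism is an
image factorization.
\end{proof}

We shall twice use the \emph{join} $A*B$, the pushout of
$A\leftarrow A\times B\to B$. In any $\infty$-topos, the map from the
$m$-fold join $A^{*m}$ to the image of $A\to1$ has $(m-2)$-connected
fibers, and this image is the colimit of the sequence
\begin{equation}\label{join}
  \emptyset\longrightarrow A\longrightarrow A*A
  \longrightarrow A*A*A\longrightarrow\cdots
\end{equation}
obtained by applying $A*(-)$ repeatedly to the first map. These facts
are classical for spaces. They pass objectwise to presheaves, and from
there to left exact localizations (cf.\ \cite{Rijke}).

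\section{Topological completeness}

Fix a countable, locally cartesian closed $\infty$-category $\C$ with a
terminal object. We consider three countable sets of sieves
\[
  J_0\subseteq J_1\subseteq J_2 .
\]
They consist of the sieves generated, respectively, by the empty
covering families, the covering families of monomorphisms, and all
covering families.

For a pullback-stable set $J$ of sieves, a presheaf $F$ is a
\emph{$J$-sheaf} if $F(\Gamma)\to\Map(R,F)$ is an equivalence for every
$R\subseteq y\Gamma$ in $J$. The sieves all of whose pullbacks have this
property for a given $F$ form a Grothendieck topology. So the
$J$-sheaves are the sheaves for the topology generated by $J$, and they
form an $\infty$-topos $\sh(\C,J)$. Its limits and dependent products
are computed as in presheaves.

The argument for (ii) below is adapted from Kraus \cite{Kraus}.

\begin{lemma}\label{descent}
\begin{enumerate}
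\item[(i)] The sets $J_0$, $J_1$, $J_2$ are stable under pullback.
\item[(ii)] Every representable $yC$ is a $J_1$-sheaf. If $C$ is
$n$-truncated for some $n$, then $yC$ is a $J_2$-sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A_i\to\Gamma)_i$ be covering.

(i) Let $u\colon\Delta\to\Gamma$, and suppose that all $u^*A_i$ factor
through a subobject $S$ of $\Delta$. Then all $A_i$ factor through the
subobject $\Pi_uS$ of $\Gamma$. Hence $\Pi_uS=\Gamma$, and so
$S=\Delta$.

(ii) Passing to $\C/\Gamma$, we may assume $\Gamma=1$. Let
$R\subseteq1$ be the sieve generated by the $A_i$. We claim that the
presheaf $(yC)^R$ is representable in both cases.

If $Z$ is a finite colimit of representables, then $(yC)^Z$ is a finite
limit of presheaves $y(C^A)$, and so is representable. Such presheaves
$Z$ are closed under products and joins. If the $A_i$ are subterminal,
then $R$ is the join of the $yA_i$, which proves the claim. If $C$ is
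$n$-truncated, put $Z=(\coprod_i yA_i)^{*(n+2)}$. The map $Z\to R$ has
$n$-connected fibers, so $(yC)^R\simeq(yC)^Z$, and the claim follows
again.

The canonical map $yC\to(yC)^R$ is therefore a morphism $e$ of $\C$.
Being an equivalence is expressed by finite limits and dependent
products. There is thus a subterminal object $\mathrm{isEquiv}(e)$ of
$\C$ which receives a map from $\Delta$ just when $e$ becomes an
equivalence over $\Delta$. Now $e$ becomes an equivalence over each
$A_i$, since $R\times yA_i=yA_i$. As the family is covering,
$\mathrm{isEquiv}(e)=1$. So $e$ is an equivalence, and taking global
sections gives the sheaf condition.
\end{proof}

The other ingredient is the following result, proved in the appendix.

\begin{cover}
Let $\C$ be a countable $\infty$-category with finite limits. To each
countable, pullback-stable set $J$ of sieves one can assign a $G_\delta$
subspace $X_J\subseteq Q$ and a geometric morphism
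\[
  \phi_J\colon\sh(X_J)\longrightarrow\sh(\C,J)
\]
so that the following hold.
\begin{enumerate}
\item[(i)] The inverse image $\phi_J^*$ is fully faithful and preserves
dependent products.
\item[(ii)] If $J\subseteq J'$, then $X_{J'}\subseteq X_J$ and
$\phi_{J'}$ is the restriction of $\phi_J$. If moreover the initial
$J$-sheaf is a $J'$-sheaf, then $X_{J'}$ is dense in $X_J$.
\item[(iii)] If all sieves in $J$ are empty, and none is a sieve on a
terminal object, then $X_J$ is homeomorphic to $Q$.
\end{enumerate}
\end{cover}

\begin{thmA}
Every consistent theory $\T$ has a complete model $M$ in $\sh(Q)$. Thus
for closed types $A$ and $B$:
\begin{enumerate}
\item[(i)] $\T\vdash A$ if and only if $M\models A$;
\item[(ii)] interpretation is a bijection from the closed terms of type
$A\to B$, modulo provable equality, to the homotopy classes of maps of
sheaves $M(A)\to M(B)$.
\end{enumerate}
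\end{thmA}

\begin{proof}
Take $\C=\C_\T$. By lemma \ref{descent}, the Yoneda embedding lands in
$\sh(\C,J_0)$. It is fully faithful and preserves finite limits and
dependent products. By lemma \ref{standard} it takes $\zero$ to the
initial sheaf. By part (i) of the covering theorem, the composite
\[
  M=\phi_{J_0}^*\circ y\colon\C_\T\longrightarrow\sh(X_{J_0})
\]
has the same properties, and so is a complete model. Since $\T$ is
consistent, $\zero$ is a proper subobject of $\one$, and the empty
family does not cover $\one$. Hence $X_{J_0}\cong Q$ by part (iii).
Assertions (i) and (ii) now follow from proposition \ref{syntax}.
\end{proof}

\begin{thmB}
For the model $M$ just constructed there are dense $G_\delta$ subsets
$Y\subseteq X\subseteq Q$ such that:
\begin{enumerate}
\item[(i)] $M|_X$ is a complete model with standard sums;
\item[(ii)] $M|_Y$ preserves finite limits and $\zero$ and has standard
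sums and truncation, and on the truncated objects of $\C_\T$ it is fully
faithful and preserves dependent products.
\end{enumerate}
\end{thmB}

\begin{proof}
Identify $Q$ with $X_{J_0}$, and put $X=X_{J_1}$ and $Y=X_{J_2}$. The
initial $J_0$-sheaf $y\zero$ is a $J_2$-sheaf by lemma \ref{descent}, so
both subsets are dense. By part (ii) of the covering theorem, the two
restrictions of $M$ are $\phi_{J_k}^*\circ a_k\circ y$ for $k=1,2$,
where $a_k$ is sheafification for $J_k$. They preserve finite limits and
the covering families that define $J_k$, so lemma \ref{standard}
applies.

By lemma \ref{descent}, $a_1yC=yC$ for all $C$, and $a_2yC=yC$ for
truncated $C$. The truncated objects are closed under finite limits and
dependent products. Full faithfulness and the preservation of dependent
products thus follow as in theorem A.
\end{proof}

\begin{remark}(Other calculi)
Nothing about $\C_\T$ beyond its categorical structure was used to
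construct the embeddings. So \emph{every countable, locally cartesian
closed $\infty$-category with a terminal object embeds fully faithfully
in $\sh(Q)$, preserving finite limits and dependent products}. (If the
empty family covers $1$, the $\infty$-category is trivial by lemma
\ref{descent}.) This applies in particular to ordinary categories, such
as the classifying topos of a countable theory in intuitionistic
higher-order logic. All objects are then truncated, and over $Y$ all of
first-order logic is standard.
\end{remark}

\section{Homotopy $\lambda$-logic}

Suppose that each basic type of a $\lambda$-theory is declared to be an
$n$-type. Then all its types are truncated, and theorem B(ii) gives a
complete model in which every operation is standard. We now show that
without such a bound no recursive system of rules is complete.

Let $\Sth$ be the finite $\lambda$-theory with basic types $N$ and $B$,
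basic families $A(b)$ and $D(n,b)$ for $n:N$ and $b:B$, and the
following constants.
\begin{enumerate}
\item[(S1)] An element $0:N$ and operations $s$, $p$, $+$, $\cdot$ on
$N$, with the recursion equations for $+$ and $\cdot$, and the axioms
\[
 \neg(sn=0),\qquad (sm=sn)\to(m=n),\qquad \neg(n=0)\to(n=spn).
\]
\item[(S2)] An axiom $\prod_{b}\tr{A(b)}$.
\item[(S3)] For all $n$ and $b$, maps $f\colon A(b)\to D(sn,b)$ and
$g\colon D(n,b)\to D(sn,b)$, and paths $f(a)=g(d)$ for all $a$ and $d$.
\item[(S4)] An axiom $\prod_{n}\neg\prod_{b}D(n,b)$.
\end{enumerate}
The \emph{numerals} are the terms $\bar k=s^k0$.

\begin{lemma}\label{projective}
$\Sth$ has a model in spaces with standard sums and truncation. It also
has an interpretation in $\HoTT$. In both, $N$ is the type of natural
numbers with its usual operations.
\end{lemma}

\begin{proof}
The same construction works in both cases. Let $B=\mathbb{R}P^\infty$ be
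the type of two-element sets, and put $A(b)=b$ and $D(n,b)=b^{*n}$. Only
(S4) needs proof.

Write $P_n=\sum_bD(n,b)$, so that $P_0$ is empty. The type
$\sum_bA(b)$ is contractible, and hence
$\sum_bA(b)\times D(n,b)\simeq S^{n-1}$. So $P_{n+1}$ is obtained from
$P_n$ by attaching one $n$-cell. This is the construction of the
projective spaces $P_n=\mathbb{R}P^{n-1}$ in \cite{BR}. By induction,
$H^k(P_n;\mathbb{Z}/2)=0$ for $k\geq n$. An element of $\prod_bD(n,b)$
would make $B$ a retract of $P_n$. But
$H^n(B;\mathbb{Z}/2)\cong\mathbb{Z}/2$ for all $n$. This is classical,
and is proved within $\HoTT$ in \cite{LM}.
\end{proof}

Call a model an \emph{$\omega$-model} if the numerals are dense in
$M(N)$, in the following sense: whenever a map $Z\to M(N)$ has empty
pullback along every numeral $1\to M(N)$, the object $Z$ is empty.

\begin{lemma}\label{omega}
Every model of $\Sth$ with standard truncation, in any $\infty$-topos
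$\E$, is an $\omega$-model.
\end{lemma}

\begin{proof}
We omit $M$ from the notation. Pullback to $\E/Z$ preserves all the
structure involved, so we may assume $Z=1$. Thus we have a global
element $n_0$ of $N$ for which each object $(n_0=\bar k)$ is empty, and
we must show that $1$ is empty.

Put $n_{i+1}=pn_i$. Suppose that $(n_i=\bar k)$ is empty for all $k$.
Then (S1) gives a path $n_i=sn_{i+1}$. So $(n_{i+1}=\bar k)$ maps to
$(n_i=\overline{k+1})$, and it too is empty. By induction we have paths
$n_i=sn_{i+1}$ for all $i$.

Now work in $\E/B$. Write $D_i$ for the object $D(n_i,-)$, and $\Phi$
for the functor $A*(-)$, formed with the pushouts of $\E$. From (S3) we
obtain maps
\[
  u_i\colon\Phi D_{i+1}\longrightarrow D_i\qquad(i\geq0).
\]
Define $e_{k,i}\colon\Phi^k\emptyset\to D_i$ by taking for $e_{0,i}$ the
unique map, and setting
\[
  e_{k+1,i}=u_i\circ\Phi(e_{k,i+1}).
\]
Let $j_k\colon\Phi^k\emptyset\to\Phi^{k+1}\emptyset$ be the maps of
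\eqref{join}, so that $j_{k+1}=\Phi(j_k)$. There are homotopies
$e_{k+1,i}\circ j_k\simeq e_{k,i}$. This is trivial for $k=0$, and the
case $(k+1,i)$ follows from the case $(k,i+1)$ by applying $\Phi$ and
composing with $u_i$. A cocone on a sequence requires no further
coherence. The maps $e_{k,0}$ therefore induce a map from the colimit of
\eqref{join} to $D_0$.

By (S2), and since truncation is standard, this colimit is the terminal
object of $\E/B$. So $\prod_bD(n_0,b)$ has a global section, and by (S4)
the object $1$ is empty.
\end{proof}

Write the formulas of first-order arithmetic using only equations,
$\bot$, $\to$ and $\forall$. Let $\varphi^*$ be the type obtained from
$\varphi$ by reading these as $\neg\neg(t=t')$, $\zero$, $\to$ and
$\prod_{n:N}$. It is a proposition, and is equivalent to its own double
negation.

\begin{lemma}\label{arithmetic}
In an $\omega$-model, $M(\varphi^*)$ is terminal for every true sentence
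$\varphi$, and empty for every false one.
\end{lemma}

\begin{proof}
We use induction on the number of logical symbols. By (S1), closed terms
are equal to the numerals of their values, and distinct numerals are
unequal. This settles equations, and the cases $\bot$ and $\to$ are
clear. If $\forall n\,\psi(n)$ is false, its interpretation maps to that
of a false instance, and so is empty. If it is true, the subobject
$M(\neg\psi^*)$ of $M(N)$ is disjoint from all numerals, and so is
empty. Hence $M(\psi^*)=M(\neg\neg\psi^*)=M(N)$.
\end{proof}

\begin{thmC}
\begin{enumerate}
\item[(i)] An arithmetical sentence $\varphi$ is true if and only if
$\varphi^*$ holds in all models of $\Sth$ with standard sums and
truncation in all $\infty$-topoi. Hence validity in homotopy
$\lambda$-logic is not arithmetical.
\item[(ii)] Let $\T$ be a consistent, recursively axiomatized extension
of $\HoTT$. Some proposition that is not provable in $\T$ holds in every
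model of $\T$ with standard truncation, in every $\infty$-topos.
\end{enumerate}
\end{thmC}

\begin{proof}
(i) If $\varphi$ is true, apply lemmas \ref{omega} and
\ref{arithmetic}. If it is false, then $\varphi^*$ fails in the model of
lemma \ref{projective}. The finitely many constants of $\Sth$ can be
placed in a context. So true arithmetic reduces computably to the
validity of judgments in the four basic type symbols.

(ii) By lemma \ref{projective}, such a model of $\T$ gives a model of
$\Sth$ with standard truncation. It therefore satisfies $\varphi^*$ for
every true $\varphi$. If $\T$ proved all of these, then by consistency
it would prove $\varphi^*$ only for true $\varphi$, and true arithmetic
would be recursively enumerable.
\end{proof}

\begin{remark}(Failure of compactness)
Adjoin to $\HoTT$ a constant $c:\N$ and the axioms $\neg(c=\bar k)$ for
all $k$. This theory is consistent if $\HoTT$ is, but by lemma
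\ref{omega} it has no model with standard truncation in any nontrivial
$\infty$-topos. In particular, the truncation hypothesis in lemma
\ref{descent}(ii) cannot be dropped.
\end{remark}

We end with the two restrictions on the base space mentioned in the
introduction.

\begin{proposition}
Let $\T$ be as in theorem C(ii). Some proposition that is not provable
in $\T$ holds in every model of $\T$ with standard sums over a locally
connected space.
\end{proposition}

\begin{proof}
The object $M(\N)$ is a sheaf of sets, and its \'etale space is locally
connected. Each numeral is a summand of $\N$, so it defines a clopen
subset. In a locally connected space any union of clopen sets is clopen.
The union of the numerals therefore has a characteristic map
$M(\N)\to1+1=M(\one+\one)$. This union contains zero and is closed under
successor. Now $\T$ proves induction for all functions
$\N\to\one+\one$, and $M$ preserves the quantifier over such functions.
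So the numerals cover $M(\N)$, and $M$ is an $\omega$-model. Conclude as
in theorem C(ii).
\end{proof}

\begin{proposition}
There is a consistent $\lambda$-theory with unprovable closed types
$\Theta_1,\Theta_2,\ldots$ such that $\Theta_m$ holds in every model
over a metrizable space of covering dimension less than $m$.
\end{proposition}

\begin{proof}
We describe the symbols for one $m$; the theory has a disjoint set of
them for each $m$. Take a basic type $K$ and propositions
$P_i^+,P_i^-$ for $0\leq i\leq m$, with axioms
$\neg(P_i^+\times P_i^-)$. In presheaves on the classifying
$\infty$-category, the maps $yP_i^+\amalg yP_i^-\to1\amalg1$ have as
their join a map
\[
  c\colon U\longrightarrow S^m .
\]
As in lemma \ref{descent}, $(yK)^U$ and $(yK)^{S^m}$ are represented by
closed types $K^U$ and $K^{S^m}$. Add a constant $w:K^{S^m}$, and let
$\Theta_m$ be the fiber of the constant-map inclusion $K\to K^U$ over
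$w\circ c$.

A model preserves finite limits and exponentials. So in any model,
$\Theta_m$ has the same description, with $U$ and $S^m$ formed by the
colimits of the ambient $\infty$-topos. Over a space, $U$ is then an
open subset and $c$ is a section over it of the constant sheaf $S^m$.
For paracompact $U$, homotopy classes of such sections are homotopy
classes of continuous maps $U\to S^m$ \cite[Theorem 7.1.0.1]{HTT}. If
$\dim U<m$, all these maps are null-homotopic. Then $c$ is constant and
$\Theta_m$ holds.

To see that $\Theta_m$ is unprovable, let $\Lambda$ be the poset with a
top element and two incomparable elements $+$, $-$ below it. In
presheaves on $\Lambda^{m+1}$, let $P_i^\pm$ hold where the $i$th
coordinate is $\pm$. Let $K=S^m$ and let $w$ be the identity. For the
other values of $m$, take $K=1$ and all propositions empty. A product of
presheaves $P_i^\pm$ with distinct indices is representable, and so has
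contractible colimit. The colimit functor therefore takes $c$ to an
equivalence $S^m\to S^m$, and it takes $1$ to a point. So $c$ does not
factor through $1$, and $\Theta_m$ fails in this model.
\end{proof}

\section*{Appendix: The spatial cover}

Here we prove the covering theorem stated in \S3. Let $\C$ be a
countable $\infty$-category with finite limits. In the case of
$\C_\T$ the idea is to treat the coordinates of $Q$ as variables, a
variable being available at the points where its coordinate is positive.
The stalk of a type at a point will be the space of its terms in the
available variables.

Let $P$ be a poset. Call a functor $\rho\colon P\to\C$ \emph{generic} if
it has the following property.
\begin{quote}
For every finite poset $K$, monotone map $t\colon K\to P$, and natural
transformation $\alpha\colon F\to\rho t$ of functors $K\to\C$, there is
a monotone map $t'\leq t$ such that $\rho t'\to\rho t$ is equivalent to
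$\alpha$ over $\rho t$.
\end{quote}
The next two lemmas refine the known fact that every $\infty$-category
is a localization of a poset \cite{BK}.

\begin{lemma}\label{faithful}
Suppose that $P$ has a top element and that $\rho$ is generic and takes
it to a terminal object. Then $\rho^*\colon\psh(\C)\to\psh(P)$ is fully
faithful and preserves dependent products.
\end{lemma}

\begin{proof}
Both $\rho^*$ and its left adjoint $\rho_!$ preserve colimits. For full
faithfulness it thus suffices to show that each counit
$\rho_!\rho^*yA\to yA$ is an equivalence. The value of $\rho_!\rho^*yA$
at $B$ is the colimit of the spaces $\Map(B,\rho q)$ over all pairs
$(q,\rho q\to A)$. So the fiber of the counit over $u\colon B\to A$ is
the classifying space of
\[
  \mathcal{F}=P\times_{\C}\mathcal{G},
\]
where $\mathcal{G}$ is the $\infty$-category of factorizations
$B\to C\to A$ of $u$, mapped to $\C$ by the middle object. Note that
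$\mathcal{G}$ has an initial object $o$, with middle object $B$.

By simplicial approximation, any map from a sphere to this classifying
space is represented by a functor from a finite poset. We show that
every functor $(t,\gamma)\colon K\to\mathcal{F}$ from a finite poset is
null-homotopic. The argument includes the case of empty $K$, where it
shows that $\mathcal{F}$ is nonempty.

The transformation $o\to\gamma$ gives a cone from $B$ to $\rho t$. Let
$K^+$ be $K$ with a new top element, and extend $t$ to $K^+$ by the top
element of $P$. The cone extends to $K^+$, because $\rho$ takes the
latter element to a terminal object. Genericity gives $t'\leq t$ on
$K^+$ such that $\rho t'\to\rho t$ is this cone. In particular $\rho t'$
is constant at $B$, so $(t',o)$ is a functor $K^+\to\mathcal{F}$. The
transformations $t'\leq t$ and $o\to\gamma$ agree in $\C$, and so define
a natural transformation $(t',o)|_K\to(t,\gamma)$. Since $K^+$ is
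contractible, $(t,\gamma)$ is null-homotopic. Thus $\rho^*$ is fully
faithful.

For $q\in P$, the induced functor $\rho_q\colon P/q\to\C/\rho q$ is
again generic, since a slice of a slice is a slice. It preserves
terminal objects. Hence
\begin{equation}\label{slices}
  \rho_q^*\colon\psh(\C/\rho q)\longrightarrow\psh(P/q)
  \quad\text{is fully faithful for every $q$.}
\end{equation}
Now let $H\to G\xrightarrow{f}F$ be maps in $\psh(\C)$. An element
$x\in F(\rho q)$ determines by pullback a map $H_x\to G_x$ in
$\psh(\C/\rho q)$. Consider the comparison
$\rho^*\Pi_fH\to\Pi_{\rho^*f}\rho^*H$ at $q$. On the fibers over $x$, it
is the map from the space of sections of $H_x\to G_x$ to the space of
sections of $\rho_q^*H_x\to\rho_q^*G_x$. This is an equivalence by
\eqref{slices}.
\end{proof}

For a set $T$, let $P(T)$ be the poset of its finite subsets under
\emph{reverse} inclusion.

\begin{lemma}\label{generic}
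There is a generic functor $\pi\colon P(\N)\to\C$ with
$\pi(\emptyset)=1$, such that $\pi(s)$ depends only on the even elements
of $s$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ has been defined on $P(T)$ for a finite set $T$, and
let $t\colon K\to P(T)$ and $\alpha\colon F\to\pi t$ be given. We extend
$\pi$ so as to meet the requirement for $(t,\alpha)$.

Let $L$ be the poset $K\amalg P(T)$, with the further relations $k<r$
whenever $t(k)\supseteq r$. As an $\infty$-category it is the mapping
cylinder $(K\times\Delta^1)\amalg_{K\times\{1\}}P(T)$ of $t$
\cite[\S3.2.2]{HTT}. So $\alpha$ and $\pi$ together define a functor
$L\to\C$. Embed $L$ as a full subposet of $P(T\amalg K)$ by the identity
on $P(T)$, and on $K$ by
\[
  t'(k)=t(k)\amalg\{l\in K\mid l\geq k\}.
\]
The right Kan extension along this embedding exists, since it involves
only finite limits. It restricts on $L$ to the given functor, up to
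equivalence. Replacing it by an equivalent functor, we may assume that
it extends $\pi$ strictly. The requirement is then met by $t'$.

Begin with $T=\emptyset$ and $\pi(\emptyset)=1$, and at each step
identify the new elements with the first unused even numbers. Since $\C$
is countable, each step creates only countably many new requirements. We
can therefore meet all of them in a sequence of steps. The union is a
generic functor on the finite sets of even numbers. Extend it to
$P(\N)$ by ignoring odd numbers. It remains generic: given $t$, find
$t'$ for the even part of $t$, and use $t'\cup t$.
\end{proof}

A \emph{box} is a nonempty set $V=\prod_iV_i\subseteq Q$ in which each
$V_i$ is a relatively open subinterval of $[0,1]$ with rational
endpoints, and almost all $V_i$ are $[0,1]$. The boxes form a countable
poset $\B$ under inclusion. Put
\[
  s(V)=\{i\mid0\notin V_i\},\qquad
  U_s=\{x\in Q\mid x_i>0\text{ for all }i\in s\},
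\]
and define
\[
  \rho\colon\B\longrightarrow\C,\qquad\rho(V)=\pi(s(V)).
\]
If $r\supseteq s(V)$ is finite, then $V\cap U_r$ is a box and
$s(V\cap U_r)=r$. It follows that $\rho$ is generic. Also $\rho(Q)=1$,
so lemma \ref{faithful} applies.

Now let $J$ be a countable, pullback-stable set of sieves in $\C$.
Consider the following sieves on a box $V$.
\begin{enumerate}
\item[(a)] The sieve generated by two boxes $V'$, $V''$ which have union
$V$ and agree with $V$ outside a single coordinate.
\item[(b)] The sieve generated by an increasing sequence of boxes with
union $V$.
\item[(c)] For a sieve $R\in J$ on $\rho V$, the sieve $\rho_V^*R$ of
those $W\subseteq V$ for which $\rho W\to\rho V$ lies in $R$.
\end{enumerate}
Each of these classes is stable under pullback. Let $\widetilde J$ be
the Grothendieck topology on $\B$ that they generate. Define
$X_J\subseteq Q$ to be the set of points $x$ such that, for each sieve
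of type (c) on a box containing $x$, some member of the sieve contains
$x$. There are countably many such sieves, and each imposes membership
in the union of an open and a closed set. So $X_J$ is a $G_\delta$.

The proof of the next lemma uses the Baire category argument by which
countably presented locales are shown to be spatial \cite{Heckmann}.

\begin{lemma}\label{spatial}
A sieve $S$ on a box $V$ is in $\widetilde J$ if and only if its members
cover $V\cap X_J$. Consequently
$\sh(\B,\widetilde J)\simeq\sh(X_J)$.
\end{lemma}

\begin{proof}
The generating sieves cover on $X_J$, and hence so do all sieves in
$\widetilde J$.

For the converse, suppose first that the members of $S$ cover all of
$V$. The box $V$ is an increasing union of boxes $W$ whose closures lie
in $V$. By compactness and the Lebesgue number lemma, finitely many
successive covers of type (a) divide such a $W$ into boxes that belong
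to $S$. Hence $S\in\widetilde J$.

Now let $S$ be any sieve on $V$ that is not in $\widetilde J$. Call a
box $W\subseteq V$ \emph{good} if the restriction of $S$ to $W$ is in
$\widetilde J$. Let $Z$ be the complement in $V$ of the union of the
good boxes. By the previous paragraph, a box in $V$ is good just when it
misses $Z$. So $Z$ is nonempty. Being locally compact Hausdorff, it is a
Baire space.

Let $S'$ be a sieve of type (c) on a box $V'$, and let
$W\subseteq V\cap V'$ be a box that meets $Z$. Some member of $S'$
inside $W$ meets $Z$, for otherwise these members would all be good, and
then so would $W$. Thus the condition imposed by $S'$ holds on a dense
open subset of $Z$. By Baire's theorem $Z$ contains a point of $X_J$.
The members of $S$ are good, so none contains this point. This proves
the first assertion.

Adjoining the empty box, covered by the empty sieve, does not change the
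sheaves and makes $\B$ a meet-semilattice. By
\cite[Proposition 6.2.3.20]{HTT}, geometric morphisms from an
$\infty$-topos $\E$ to $\sh(\B,\widetilde J)$ then correspond to left
exact, cover-preserving functors from this semilattice to $\E$. Such a
functor takes subterminal values, so by the first assertion it amounts
to a frame homomorphism from the open sets of $X_J$ to the subterminal
objects of $\E$. This is also the universal property of $\sh(X_J)$.
\end{proof}

\begin{lemma}\label{sheaf}
If $F$ is a $J$-sheaf, then $\rho^*F$ is a $\widetilde J$-sheaf.
\end{lemma}

\begin{proof}
Since the generating sieves are stable under pullback, it suffices to
check the sheaf condition for them.

For (a), the intersection $V'\cap V''$ is nonempty because intervals are
connected. We need $\rho^*F(V)$ to be the pullback of $\rho^*F(V')$ and
$\rho^*F(V'')$ over $\rho^*F(V'\cap V'')$. Let $i$ be the coordinate in
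question. If $0$ lies in both or neither of $V'_i$ and $V''_i$, then $s$
has the same value on all four boxes. If $0$ lies only in $V'_i$, say,
then $s(V)=s(V')$ and $s(V'')=s(V'\cap V'')$. In each case the square is
a pullback.

For (b), let $V=\bigcup_nV^n$. The finite sets $s(V^n)$ decrease and
have intersection $s(V)$, so they eventually equal it. The tower
$\rho^*F(V^n)$ is therefore eventually constant at $\rho^*F(V)$.

For (c), restrict $F$ to $\C/\rho V$. Then \eqref{slices} gives
\[
  \Map(\rho_V^*R,\rho_V^*F)\simeq\Map(R,F)\simeq F(\rho V),
\]
as required.
\end{proof}

\begin{proof}[Proof of the covering theorem]
(i) By lemmas \ref{spatial} and \ref{sheaf}, $\rho^*$ restricts to a
functor
\[
  \phi_J^*\colon\sh(\C,J)\longrightarrow\sh(X_J).
\]
It preserves limits, and by lemma \ref{faithful} it is fully faithful
and preserves dependent products.

For $R\subseteq yA$ in $J$, the pullback of $\rho^*R\to\rho^*yA$ to any
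representable is a sieve of type (c). So this map is inverted by
sheafification. As $\rho^*$ preserves colimits of presheaves, it takes
all $J$-local equivalences to $\widetilde J$-local equivalences. Since
it also preserves sheaves, it commutes with sheafification. Hence
$\phi_J^*$ preserves colimits, and is the inverse image of a geometric
morphism.

(ii) The functor $\rho$ does not depend on $J$. If $J\subseteq J'$, then
$X_{J'}\subseteq X_J$ by definition, and restriction to this subspace is
sheafification for $\widetilde{J'}$. Since $\rho^*$ commutes with
sheafification, $\phi_{J'}$ is the restriction of $\phi_J$.

Let $O$ be the initial $J$-sheaf. Then $\phi_J^*O$ is initial, so a box
$V$ misses $X_J$ just when $O(\rho V)$ is nonempty. If $O$ is a
$J'$-sheaf, it is the initial one, and the same boxes miss $X_{J'}$ as
miss $X_J$. So $X_{J'}$ is dense in $X_J$.

(iii) In this case $X_J$ is the complement of the union of those $U_s$
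for which the empty sieve on $\pi(s)$ is in $J$. It is compact and
contains the origin. Membership depends only on the even coordinates, so
$X_J\cong X'\times Q$, where $X'$ is the projection to these
coordinates.

Whether a point lies in $X'$ depends only on its set of nonzero
coordinates, and is inherited when that set shrinks. Thus $X'$ is
contractible, by scaling to the origin. The points of $X'$ that vanish
beyond the $n$th coordinate form a finite union $X'_n$ of faces of a
cube. Scaling the later coordinates deforms $X'$ onto $X'_n$, along
tracks whose diameters tend to zero with $n$.

We now quote two theorems. By Hanner's criterion \cite{Hanner}, a
compact metric space is an absolute neighborhood retract if, for each
$\varepsilon>0$, its identity is $\varepsilon$-homotopic to a map that
factors through a finite polyhedron. By theorems of Edwards and Chapman
\cite{Chapman}, the product of $Q$ with a compact, contractible absolute
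neighborhood retract is homeomorphic to $Q$. Both apply to $X'$, and so
$X_J\cong Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} J.~Avigad, K.~Kapulkin, and P.~LeF. Lumsdaine,
\emph{Homotopy limits in type theory}, Math. Structures Comput. Sci.
\textbf{25} (2015), 1040--1070.

\bibitem{Awodey} S.~Awodey, \emph{Topological representation of the
$\lambda$-calculus}, Math. Structures Comput. Sci. \textbf{10} (2000),
81--96.

\bibitem{AB} S.~Awodey and C.~Butz, \emph{Topological completeness for
higher-order logic}, J. Symbolic Logic \textbf{65} (2000), 1168--1182.

\bibitem{AR} S.~Awodey and F.~Rabe, \emph{Kripke semantics for
Martin-L\"of's extensional type theory}, Log. Methods Comput. Sci.
\textbf{7} (2011), no.~3.

\bibitem{BK} C.~Barwick and D.~M. Kan, \emph{Relative categories:
another model for the homotopy theory of homotopy theories}, Indag.
Math. \textbf{23} (2012), 42--68.

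\bibitem{BR} U.~Buchholtz and E.~Rijke, \emph{The real projective spaces
in homotopy type theory}, Proc. LICS 2017.

\bibitem{BM} C.~Butz and I.~Moerdijk, \emph{Topological representation
of sheaf cohomology of sites}, Compositio Math. \textbf{118} (1999),
217--233.

\bibitem{Chapman} T.~A. Chapman, \emph{Lectures on Hilbert cube
manifolds}, CBMS Regional Conference Series 28, Amer. Math. Soc., 1976.

\bibitem{Cisinski} D.-C. Cisinski, \emph{Higher categories and
homotopical algebra}, Cambridge University Press, 2019.

\bibitem{GK} D.~Gepner and J.~Kock, \emph{Univalence in locally
cartesian closed $\infty$-categories}, Forum Math. \textbf{29} (2017),
617--652.

\bibitem{Hanner} O.~Hanner, \emph{Some theorems on absolute neighborhood
retracts}, Ark. Mat. \textbf{1} (1951), 389--408.

\bibitem{Heckmann} R.~Heckmann, \emph{Spatiality of countably
presentable locales (proved with the Baire category theorem)}, Math.
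Structures Comput. Sci. \textbf{25} (2015), 1607--1625.

\bibitem{JM} A.~Joyal and I.~Moerdijk, \emph{Toposes are cohomologically
equivalent to spaces}, Amer. J. Math. \textbf{112} (1990), 87--95.

\bibitem{Kapulkin} K.~Kapulkin, \emph{Locally cartesian closed
quasi-categories from type theory}, J. Topology \textbf{10} (2017),
1029--1049.

\bibitem{Kraus} N.~Kraus, \emph{The general universal property of the
propositional truncation}, Proc. TYPES 2014, LIPIcs \textbf{39} (2015),
111--145.

\bibitem{LM} A.~Ljungstr\"om and A.~M\"ortberg, \emph{Computational
synthetic cohomology theory in homotopy type theory}, Math. Structures
Comput. Sci. \textbf{35} (2025).

\bibitem{LS} P.~LeF. Lumsdaine and M.~Shulman, \emph{Semantics of higher
inductive types}, Math. Proc. Cambridge Philos. Soc. \textbf{169}
(2020), 159--208.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of
Mathematics Studies 170, Princeton University Press, 2009.

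\bibitem{Maruyama} Y.~Maruyama, \emph{Homotopy type theory and
elementary $\infty$-toposes: proof of the internal language conjecture},
arXiv:2612.00624, 2026.

\bibitem{Rijke} E.~Rijke, \emph{The join construction},
arXiv:1701.07538, 2017.

\bibitem{Shulman} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict
univalent universes}, arXiv:1904.07004, 2019.

\bibitem{Tarski} A.~Tarski, \emph{Der Aussagenkalk\"ul und die
Topologie}, Fund. Math. \textbf{31} (1938), 103--134.

\bibitem{UF} The Univalent Foundations Program, \emph{Homotopy type
theory: univalent foundations of mathematics}, Institute for Advanced
Study, 2013.

\end{thebibliography}
\end{document}
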